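\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reconstructing words using logarithmically many queries on subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the reconstruction of an unknown word from the numbers of occurrences of some of its subwords.
G.~Richomme and M.~Rosenfeld proved that $7\lceil\sqrt{n\log_2 n}\,\rceil+4$ such numbers, chosen adaptively, determine any binary word of length $n$.
We give a short elementary proof of their theorem, which also lowers the bound to $2\lceil\log_2 n\rceil+4$.
This answers their question on the existence of a strategy that is logarithmic in the worst case.
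Over $k$ letters, $O(k^2\log_2 n)$ queries suffice.
\end{abstract}

\section{Introduction}

How many subwords of a word must be counted before the word can be identified?
A word $u$ is a \textit{subword} of a word $w$ if it can be read in $w$ along an increasing sequence of positions, not necessarily consecutive.
The number of such sequences is written $\binom{w}{u}$ (see \cite[Chap.~6]{Lothaire}).
In the problem posed by P.~Fleischmann, M.~Lejeune, F.~Manea, D.~Nowotka and M.~Rigo \cite{FLMNR}, the word $w$ is hidden and one may ask for $\binom{w}{u}$, choosing each $u$ in view of the earlier answers.
The word is \textit{reconstructed} as soon as no other word agrees with all the answers.

For a binary word of known length $n$, Fleischmann \textit{et al.} showed that $\lfloor n/2\rfloor+1$ queries are enough.
The main theorem of G.~Richomme and M.~Rosenfeld \cite[Theorem~2.1]{RR} gives the bound
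\begin{equation}\label{eq_RR}
7\left\lceil\sqrt{n\log_2 n}\,\right\rceil+4\,,
\end{equation}
even when $n$ is unknown, and hence $\binom{k}{2}$ times this bound over $k$ letters.
Their proof distinguishes long and short blocks of $0$'s.
A recursive search locates the long blocks, which are then measured one at a time.
The short blocks are decoded in batches by two further lemmas, and the threshold between long and short is tuned to balance the costs.
They also obtain $O(\log_2 n)$ queries on average for a uniform random word, and ask whether this can be achieved for every word.
We know of no other proof of \eqref{eq_RR} and of no later improvement.

In Section~\ref{Sec:main}, we prove the bound $2\lceil\log_2 n\rceil+4$ (Theorem~\ref{T_binary}) and extend it to arbitrary alphabets (Corollary~\ref{C_alphabet}).
Since $\log_2 n\le\sqrt{n\log_2 n}$, this implies \eqref{eq_RR} for every $n\ge1$.
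The proof needs neither a search nor a distinction between long and short blocks.
Once the letters have been counted, all the remaining queries are fixed, and a single inequality shows that their answers determine the word.

Several ingredients come from earlier work.
The queries $1^j0$ and Formula~\eqref{eq_count} below are those of \cite{FLMNR}.
From \cite{RR} we keep two ideas: using the fast growth of the weights in this formula when $j$ is large, and treating the two halves of the word symmetrically.
Equalities between subword counts were turned into vanishing moments, or equivalently into a multiple root at $1$ of a polynomial, by I.~Krasikov and Y.~Roditty \cite{KR} and by A.~D.~Scott \cite{Scott}, in the related problem where all subwords of a given length are counted.
The multiplicity of such a root is studied in terms of the size of an extreme coefficient by P.~Borwein, T.~Erd\'elyi and G.~K\'os \cite{BEK}.
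Finally, our only lemma is a special case of an inequality of E.~Landau \cite{Landau}, for which we recall the argument of M.~Mignotte \cite{Mignotte}.
The new step is to apply this inequality to a derivative of high order.

Throughout, $|w|_a=\binom{w}{a}$ is the number of letters $a$ in $w$.
For a real polynomial $P=\sum_i a_ix^i$, we write $P^{(j)}$ for its $j$th derivative and set $\|P\|=\left(\sum_i a_i^2\right)^{1/2}$.

\section{How-many-subwords queries\label{Sec:main}}

As in \cite{RR}, a request for a value $\binom{w}{u}$ is called a $\#$-subword query.
This section is devoted to the following result.

\begin{theorem}\label{T_binary}
Any word of length $n\ge1$ over $\{0,1\}$ can be reconstructed with at most $2\lceil\log_2 n\rceil+4$ $\#$-subword queries, without prior knowledge of $n$.
\end{theorem}

Write $w=0^{s_0}10^{s_1}\cdots10^{s_m}$, where $m=|w|_1$ and the \textit{block lengths} $s_i$ are nonnegative integers.
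Each $0$ of the block $0^{s_i}$ has exactly $i$ letters $1$ on its left, so
\begin{equation}\label{eq_count}
\binom{w}{1^j0}=\sum_{i=0}^{m}s_i\binom{i}{j}\,.
\end{equation}
Up to a factor $j!$, this is the $j$th derivative at $1$ of $\sum_i s_ix^i$.
Thus, if two words give the same answers for several consecutive values of $j$, then a derivative of the difference of their polynomials has a multiple root at $1$.
We will move this root to $2$ by rescaling and apply the next lemma.

\begin{lemma}[\cite{Landau,Mignotte}]\label{L_root}
Let $Q$ be a nonzero real polynomial with leading coefficient $q$.
If $(x-2)^t$ divides $Q$, then $2^t|q|\le\|Q\|$.
\end{lemma}

\begin{proof}
For any real polynomial $G=\sum_i g_ix^i$, with $g_i=0$ for $i<0$ and for $i>\deg G$,
\[
\|(x-2)G\|^2=\sum_i(g_{i-1}-2g_i)^2=\sum_i(2g_{i-1}-g_i)^2=\|(2x-1)G\|^2,
\]
because both sums expand to $5\sum_i g_i^2-4\sum_i g_{i-1}g_i$.
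So replacing a factor $x-2$ by $2x-1$ preserves the norm and doubles the leading coefficient.
Doing this $t$ times in $Q$ yields a polynomial of norm $\|Q\|$ having $2^tq$ as a coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_binary}]~

\textbf{Phase 1}.
Ask for $\binom{w}{0}$ and $\binom{w}{1}$, which give $n$ and $m$.
Set $h=\lceil m/2\rceil$ and $t=\lceil\log_2 n\rceil+1$, so that $2^t\ge2n$.

\textbf{Phase 2}.
Ask for $\binom{w}{1^j0}$ for $h\le j<h+t$.
We claim that $s_h,\ldots,s_m$ are now determined.
Let $0^{s'_0}10^{s'_1}\cdots10^{s'_m}$ be any word that agrees with all the answers so far, and put $a_i=s_i-s'_i$ and $P=\sum_{i=0}^m a_ix^i$.
The block lengths of each word are nonnegative and sum to at most $n$, so
\[
\|P\|^2\le\sum_i s_i^2+\sum_i (s'_i)^2\le2n^2.
\]
Suppose that $a_i\neq0$ for some $i\ge h$, so that $P$ has degree $d\ge h$.
By \eqref{eq_count}, we have $P^{(j)}(1)=j!\sum_i a_i\binom{i}{j}=0$ for $h\le j<h+t$.
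Hence $(x-1)^t$ divides $P^{(h)}$, and $(x-2)^t$ divides
\[
Q(x)=\frac{1}{h!}\,P^{(h)}\!\left(\frac{x}{2}\right)=\sum_{i=h}^{d}c_i\,a_i\,x^{i-h},
\qquad\text{where } c_i=2^{h-i}\binom{i}{h}.
\]
For $h<i\le d$, we have $\frac{c_i}{c_{i-1}}=\frac{i}{2(i-h)}\ge1$, since $i\le m\le2h$.
So $c_d$ is the largest of the $c_i$, and Lemma~\ref{L_root} gives $2^tc_d|a_d|\le\|Q\|\le c_d\|P\|$.
Therefore
\begin{equation}\label{eq_small}
|a_d|\le\frac{\|P\|}{2^t}\le\frac{\sqrt2\,n}{2n}<1.
\end{equation}
This is impossible for the nonzero integer $a_d$, which proves the claim.

\textbf{Phase 3}.
Ask for $\binom{w}{01^j}$ for $h\le j<h+t$.
This amounts to running Phase~2 on the mirror image $0^{s_m}1\cdots10^{s_0}$ of $w$, and so it determines $s_{m-h},\ldots,s_0$.

Since $m-h\ge h-1$, every block length is now determined.
The three phases use $2+2t=2\lceil\log_2 n\rceil+4$ queries.
\end{proof}

Larger alphabets reduce to the binary one in the same way as in \cite{RR}, through projections on pairs of letters \cite[Lemma~6.2.19]{Lothaire}.
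We include the argument for completeness.

\begin{corollary}\label{C_alphabet}
Any word of length $n\ge1$ over an alphabet of $k\ge2$ letters can be reconstructed with at most $\binom{k}{2}\left(2\lceil\log_2 n\rceil+4\right)$ $\#$-subword queries, without prior knowledge of $n$.
\end{corollary}

\begin{proof}
For distinct letters $a$ and $b$, let $\pi_{\{a,b\}}(w)$ be what remains of $w$ when all other letters are erased.
A word over $\{a,b\}$ occurs as a subword equally often in $w$ and in $\pi_{\{a,b\}}(w)$.
By Theorem~\ref{T_binary}, each of these $\binom{k}{2}$ projections is therefore found with at most $2\lceil\log_2 n\rceil+4$ queries (an empty one is recognized in Phase~1).
The first letter of $w$ is the only letter $a$ such that $\pi_{\{a,b\}}(w)$ begins with $a$ for all $b\neq a$.
Removing this initial $a$ from these projections and repeating, we read off $w$ from left to right.
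\end{proof}

Like the theorem of \cite{RR}, these statements only count queries.
Appendix~\ref{App:decoding} shows in addition that $w$ can be computed from the answers in polynomial time.

\section{Conclusion}

A binary word of length $n$ is determined by $2\lceil\log_2 n\rceil+4$ $\#$-subword queries.
This one bound contains both the worst-case bound and the average-case bound of \cite[Theorems~2.1 and~2.2]{RR}.
Moreover, two rounds of queries are enough, since Phases~2 and~3 depend only on the answers of Phase~1.

We do not know whether the logarithmic order is optimal.
In particular, the possibility raised in \cite{RR} that a number of queries depending only on the alphabet suffices is not ruled out.
One may also ask whether the factor $\binom{k}{2}$ in Corollary~\ref{C_alphabet} can be reduced by queries involving more than two distinct letters.

\appendix
\section{Computing the word from the answers\label{App:decoding}}

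Keep the notation of the proof of Theorem~\ref{T_binary}.
Let $h\le d\le m$, and suppose that $s_i$ has been computed for all $i>d$.
Consider the nonnegative real vectors $(s'_0,\ldots,s'_m)$ such that
\[
\sum_i s'_i=|w|_0,\qquad
\sum_i s'_i\binom{i}{j}=\binom{w}{1^j0}\quad(h\le j<h+t),\qquad
s'_i=s_i\quad(i>d).
\]
The vector $(s_0,\ldots,s_m)$ is one of them.
The derivation of \eqref{eq_small} does not use the integrality of the $s'_i$, so all of them satisfy $|s_d-s'_d|<1$.
Hence $s_d$ is the integer part of the largest possible value of $s'_d$.
This value is the optimum of a linear program with $O(n)$ variables and constraints and with integer coefficients of $O(n)$ bits.
Linear programs with integer coefficients can be solved exactly in time polynomial in their bit size \cite{Khachiyan}.
Taking $d=m,m-1,\ldots,h$, and then doing the same for the mirror image, we obtain $w$ in time polynomial in $n$.

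\end{document}
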